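\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TL}{\mathsf{TL}}
\newcommand{\PTL}{\mathsf{PTL}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Sch}{\mathsf{S}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fraksl}{\mathfrak{sl}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\bil}[2]{\langle #1, #2 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
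\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\labelenumi}{(\alph{enumi})}
\allowdisplaybreaks

\begin{document}
\title[Schur--Weyl duality at roots of unity]%
{The partial Temperley--Lieb algebra and\\ Schur--Weyl duality at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
When $q$ is not a root of unity, Doty and Giaquinto identified the
partial Temperley--Lieb algebra with the centralizer of $\UU_q(\gl_2)$
on $V^{\otimes k}$, where $V=V(0)\oplus V(1)$. If $q^2$ has finite
order $\ell>1$, we show over any field that this remains true exactly
for $k\le 2\ell-2$, and that its analogue for $\UU_q(\gl_n)$ is true
exactly for $k\le n(\ell-1)$. In characteristic zero, for $q$ of odd
order, we then determine for all $n$ and $k$ which irreducible
representations occur in the centralizer under the quantum Frobenius
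action of $\GL_n$.
\end{abstract}
\maketitle

\section*{Introduction}\noindent
Jimbo \cite{Jim} proved that, for generic $q$, the Iwahori--Hecke
algebra supplies all endomorphisms of a tensor power of the natural
$\UU_q(\gl_n)$-module $V(1)$. Adding a trivial summand, so that $V(1)$
is replaced by $V=V(0)\oplus V(1)$, leads to the $q$-rook monoid
algebra for $\gl_n$ (see \cite{HR}) and to the Motzkin algebra
\cite{BH} for $\fraksl_2$. For $\gl_2$, Doty and Giaquinto introduced
the partial Temperley--Lieb algebra $\PTL_k(\delta)$. Their main
theorem \cite[Thm.~11.4]{DG} is the isomorphism
\begin{equation}\label{e:DG}
\PTL_k(\delta)\cong\End_{\UU_q(\gl_2)}(V^{\otimes k}),
\qquad \delta=1\pm(q+q^{-1}),
\end{equation}
valid over a field in which $q$ is not a root of unity.

They remark that \eqref{e:DG} extends to roots of unity, by
\cite{DPS}, if one enlarges the acting algebra by Lusztig's divided
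powers. Here we keep the algebra $\UU_q(\gl_n)$ itself, so that at a
root of unity we are asking for the centralizer of the small quantum
group.

In rank one, this question has been studied for $V(1)^{\otimes k}$. Let
$\ell$ be the order of $q^2$. For $\fraksl_2$ and $q=e^{\pi i/\ell}$,
Gainutdinov, Saleur and Tipunin \cite{GST} showed that the centralizer
is the Temperley--Lieb algebra for $k\le 2\ell-2$ and is larger for
$k=2\ell-1$; see also \cite{Moo}. Odd orders are treated in \cite{FY}
for $\gl_2$ and in \cite{BDM} for $\fraksl_2$. These works rest on an
explicit decomposition of tensor space into indecomposable modules. We
avoid such decompositions, which allows us to work in every rank.

We prove the following, for all $n\ge 2$.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item Over any field, the centralizer of $\UU_q(\gl_n)$ on $V^{\otimes
k}$ keeps its generic description if and only if
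\[
k\le n(\ell-1).
\]
The same bound is exact for Jimbo's theorem. In particular,
\eqref{e:DG} holds if and only if $k\le 2\ell-2$. The other half of
Schur--Weyl duality holds if and only if $k<\ell$. See
Theorem~\ref{t:SWD} and Corollary~\ref{c:PTL}.

\item Assume characteristic zero and that $q$ has odd order. Then
$\GL_n$ acts on the centralizer through the quantum Frobenius
morphism. For a dominant weight $\mu$, form the sequence
\[
\ell\mu+(\ell-1)\sum_{\mu_i>\mu_j}(\e_i-\e_j).
\]
The irreducible module of highest weight $\mu$ occurs in the
centralizer if and only if the positive entries of this sequence have
sum at most $k$ and its negative entries have sum at least $-k$. This
is Theorem~\ref{t:all}; it has no restriction on $k$, $n$, or the size
of $\ell$.

\item Under the same assumptions, the centralizer of
$\UU_q(\fraksl_n)$ on $V^{\otimes k}$ has its generic dimension if and
only if $k\le n(\ell-1)-\lfloor \ell/n\rfloor$. For even order the
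bound is $n(\ell-1)$. See Corollary~\ref{c:sl}.
\end{enumerate}

Given \cite{DPS}, the proof of (i) is elementary. For (ii) we view the
cohomology of a truncated quantum matrix algebra as a sheaf on a space
of matrices, and prove a vanishing theorem by stratifying that space by
rank. Statement (ii) is false in positive characteristic, and we do not
treat its analogue for even order. It does not give the multiplicities,
which we have not determined for $n\ge3$. For $n=2$,
Appendix~\ref{a:dim} gives the dimension of the centralizer in every
degree, over any field.

\section{$\UU_q(\gl_n)$ and tensor space}\label{s:tensor}\noindent
Throughout, $\Bbbk$ is a field, $n\ge2$, and $0\ne q\in\Bbbk$ satisfies
either $q^2\ne1$ or $q=1$. Put $[m]=q^{m-1}+q^{m-3}+\cdots+q^{1-m}$,
and let $\ell$ be the least positive integer with $[\ell]=0$, or
$\infty$ if there is none. If $q\ne1$ then $\ell$ is the order of
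$q^2$, and we let $N$ be the order of $q$. If $q=1$ we set $N=\ell$.
Thus $N\in\{\ell,2\ell\}$.

\subsection{The action}
Let $\UU=\UU_q(\gl_n)$ be the Hopf algebra on the usual generators
$E_i$, $F_i$, $K_j^{\pm1}$, with no divided powers. As in \cite{DG}, we
use the coproduct
\[
E_i\mapsto E_i\otimes \tilde K_i+1\otimes E_i,\qquad
F_i\mapsto F_i\otimes1+\tilde K_i^{-1}\otimes F_i,
\]
where $\tilde K_i=K_iK_{i+1}^{-1}$. The $E_i$, $F_i$, $\tilde
K_i^{\pm1}$ generate $\UU_q(\fraksl_n)$. If $q=1$ we mean the ordinary
enveloping algebras. The module $V(1)$ has basis $v_1,\dots,v_n$, with
$v_i$ of weight $\e_i\in\Z^n$, and $E_iv_{i+1}=v_i$, $F_iv_i=v_{i+1}$.

Write $T^r=V(1)^{\otimes r}$. It has a basis $v_w$ indexed by words $w$
of length $r$. For $\lambda\in\Z^n$, let $T_\lambda$ be the span of the
$v_w$ of content $\lambda$, and put $|\lambda|=\sum\lambda_i$. Weights
always lie in $\Z^n$; we never reduce them modulo $N$. Each
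$D\in\{E_i,F_i\}$ maps $T_\lambda$ to $T_{\lambda-\e_s+\e_t}$ for
certain adjacent indices $s,t$, and we say that $D$ \emph{moves $s$ to
$t$}. For the form making the $v_w$ orthonormal, the transpose of $E_i$
is $q\tilde K_iF_i$.

A linear map $T^a\to T^b$ has \emph{weight} $\nu$ if it takes each
$T_\lambda$ into $T_{\lambda+\nu}$. A map is $\UU$-linear if and only
if its nonzero weight components commute with all $E_i,F_i$ and have
weights in $N\Z^n$. For $\UU_q(\fraksl_n)$, the last condition becomes
$\nu_1\equiv\cdots\equiv\nu_n \pmod N$.

The divided powers $E_i^{(m)}$, $F_i^{(m)}$ act on $T^r$ by
specialization from generic $q$. For $m<\ell$ they lie in the image of
$\UU$. We have
\begin{equation}\label{e:comm}
\begin{aligned}
E_i^{(m)}F_j&=F_jE_i^{(m)}+\delta_{ij}[\lambda_i-\lambda_{i+1}+m-1]E_i^{(m-1)}
 &&\text{on weight }\lambda,\\
E_i^{(m)}E_j&=q^{-m}E_jE_i^{(m)}+(E_iE_j-q^{-1}E_jE_i)E_i^{(m-1)}
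 &&\text{if }|i-j|=1,\\
E_i^{(m)}E_j&=E_jE_i^{(m)} &&\text{if }|i-j|\ne1,
\end{aligned}
\end{equation}
and similar identities for $F_i^{(m)}$. For generic $q$ these follow by
induction on $m$ from the defining relations, and then they specialize.

\subsection{The generic centralizer}
Let $e$ be the operator on $T^2$ which kills each $v_i\otimes v_i$ and,
for $i<j$, acts by
\[
v_i\otimes v_j\mapsto q\,v_i\otimes v_j-v_j\otimes v_i,\qquad
v_j\otimes v_i\mapsto -v_i\otimes v_j+q^{-1}v_j\otimes v_i .
\]
Its copies $e_1,\dots,e_{r-1}$ in adjacent positions generate the image
$\HH_r$ of the Hecke algebra in $\End_\Bbbk(T^r)$. The divided powers
and the projections onto the $T_\lambda$ generate the $q$-Schur algebra
$\Sch_r$.

\begin{thm}[\cite{DPS}]\label{t:DPS}
For every field $\Bbbk$ and every $q$, each of $\HH_r$, $\Sch_r$ is the
full centralizer of the other in $\End_\Bbbk(T^r)$.
\end{thm}

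We have $V^{\otimes k}=\bigoplus_A V[A]$, where
$A\subseteq\{1,\dots,k\}$ records the positions occupied by $V(1)$, and
$V[A]\cong T^{|A|}$. Let $\RR_k$ be the algebra of endomorphisms of
$V^{\otimes k}$ whose component $V[B]\to V[A]$ lies in $\HH_r$ if
$|A|=|B|=r$ and is zero if $|A|\ne|B|$. Thus
\[
\RR_k\cong\textstyle\bigoplus_{r=0}^k\Mat_{\binom kr}(\HH_r).
\]
By Theorem~\ref{t:DPS}, $\RR_k$ and $\bigoplus_{r\le k}\Sch_r$ are
mutual centralizers on $V^{\otimes k}$.

Let $n=2$ and $\delta=1\pm(q+q^{-1})$. Sending the generators to $\pm
e_i$ maps $\TL_r(\delta-1)$ onto $\HH_r$. This is an isomorphism, since
by Theorem~\ref{t:DPS} and semicontinuity $\dim\HH_r$ is at least its
generic value, the $r$th Catalan number. By \cite[Thms.~4.1, 4.2]{DG},
$\PTL_k(\delta)\cong\bigoplus_r\Mat_{\binom kr}(\TL_r(\delta-1))$ for
every $\delta$. Hence, for every $q$,
\begin{equation}\label{e:PTL}
\PTL_k(\delta)\cong\RR_k\qquad(n=2).
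\end{equation}
The alternating basis element indexed by a triple $(A,t,B)$ acts as
$t\colon V[B]\to V[A]$, which is the action used in \cite[\S11]{DG}.

\section{Low weights}\label{s:low}\noindent
In this section $\ell<\infty$. We show that in degrees up to
$n(\ell-1)$, tensor space is controlled by the weight spaces on which
the divided powers of order at least $\ell$ vanish.

The first lemma is a known type of exactness statement; compare
\cite{MS} for $q=1$ and \cite{PS} for complex $q$. We include a proof
that works over any field.

\begin{lem}\label{l:exact}
Let $D$ move $s$ to $t$. Then $D^\ell=0$ on $T^r$. If $0\le m\le\ell$
and $\lambda_s-\lambda_t\ge m$, then every $x\in T_\lambda$ with
$D^mx=0$ lies in the image of $D^{\ell-m}$.
\end{lem}

\begin{proof}
Fixing the letters other than $s,t$ and their positions reduces us to
$n=2$. Reversing the tensor factors and exchanging $v_1,v_2$ turns $E$
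into $F$, so assume $D=F$. For a weight vector $y$,
\[
F^m(y\otimes v_1)=F^my\otimes v_1+u\,[m]\,F^{m-1}y\otimes v_2,\qquad
F^m(y\otimes v_2)=F^my\otimes v_2,
\]
where $u$ stands for a power of $q$, which may vary. So $F^\ell=0$ by
induction on $r$.

We prove the second claim by induction on $r$ as well. It is trivial
for $m=0$ and $m=\ell$, so let $0<m<\ell$; then $r>0$. Write
$x=x_1\otimes v_1+x_2\otimes v_2$. The condition $F^mx=0$ says that
\[
F^mx_1=0,\qquad F^mx_2+u\,[m]\,F^{m-1}x_1=0 .
\]
Thus $F^{m+1}x_2=0$, and by induction $x_2=F^{\ell-m-1}y$. Subtracting
a multiple of $F^{\ell-m}(y\otimes v_1)$ from $x$, we may assume
$x_2=0$. Now $F^{m-1}x_1=0$, so by induction $x_1=F^{\ell-m+1}y'$. Then
$x=F^{\ell-m}(Fy'\otimes v_1-u\,[\ell-m]\,y'\otimes v_2)$.
\end{proof}

Taking $m=1$ and noting that weights of $T^r$ have no negative entries,
we obtain:
\begin{equation}\label{e:inj}
\text{$D$ is injective on $T_\lambda$ if $\lambda_s>\lambda_t$ and
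$\lambda_t\le\ell-2$.}
\end{equation}
Call a weight of $T^r$ \emph{low} if all its entries are at most
$\ell-1$.

\begin{lem}\label{l:low}
Let $r\le n(\ell-1)$. For every weight $\lambda$ of $T^r$ there are a
low weight $\lambda'$ and two monomials in the $E_i,F_i$, one mapping
$T_\lambda$ injectively into $T_{\lambda'}$ and the other mapping
$T_{\lambda'}$ onto $T_\lambda$.
\end{lem}

\begin{proof}
If $\lambda$ is not low, there are $s,t$ with $\lambda_s\ge\ell$ and
$\lambda_t\le\ell-2$. Choose them with $|s-t|$ minimal, and let
$t=i_0,i_1,\dots,i_p=s$ be the consecutive indices from $t$ to $s$. The
entries strictly between equal $\ell-1$. Move $i_1$ to $i_0$, then
$i_2$ to $i_1$, and so on. At each step the source entry is at least
$\ell-1$ and the target entry at most $\ell-2$. By \eqref{e:inj} the
composite $T_\lambda\to T_{\lambda-\e_s+\e_t}$ is injective. It lowers
$\sum_i\max(\lambda_i-\ell+1,0)$ by one, so repeating the process leads
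to a low weight. The surjection is obtained by transposing.
\end{proof}

\begin{prop}\label{p:small}
Let $a,b\le n(\ell-1)$, and let $\varphi\colon T^a\to T^b$ be a nonzero
map of weight $\nu$.
\begin{enumerate}
\item If $\varphi$ commutes with each $E_i,F_i$ up to a nonzero scalar,
then $|\nu_i|<\ell$ for all $i$.
\item If $\varphi$ commutes with all $E_i,F_i$ and
$\nu_1=\cdots=\nu_n$, then $\varphi$ commutes with all divided powers.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The kernel and image of $\varphi$ are stable under the $E_i,F_i$.
By Lemma~\ref{l:low}, $\varphi$ is nonzero on some $T_\lambda$ with
$\lambda$ low, whence $\nu_i\ge-\lambda_i>-\ell$. By the same lemma,
the image contains a nonzero vector of some low weight $\lambda'$,
whence $\nu_i\le\lambda'_i<\ell$.

(b) We show by induction on $m$ that $\psi=E_i^{(m)}\varphi-\varphi
E_i^{(m)}$ is zero. This is clear for $m<\ell$. For $m\ge\ell$, the
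terms of \eqref{e:comm} involving $E_i^{(m-1)}$ commute with $\varphi$.
So $\psi$ commutes with each $E_j,F_j$ up to a power of $q$. Its weight
$\nu+m(\e_i-\e_{i+1})$ has two entries differing by $2m\ge2\ell$, so
$\psi=0$ by (a). The argument for $F_i^{(m)}$ is the same.
\end{proof}

\section{Schur--Weyl duality for $\RR_k$ and $\PTL_k(\delta)$}
\label{s:SWD}\noindent
To see that the bound in Proposition~\ref{p:small} is sharp, we
construct a new endomorphism in the next degree. For a word $w$, let
$\mathrm{inv}(w)$ (resp., $\mathrm{coinv}(w)$) count the pairs of
positions $p<p'$ with $w_p>w_{p'}$ (resp., $w_p<w_{p'}$). Define
vectors $\sigma_\lambda\in T_\lambda$ and a linear form $f$ by
\[
\sigma_\lambda=\textstyle\sum_{w\text{ of content }\lambda}
q^{-\mathrm{coinv}(w)}v_w,\qquad f(v_w)=q^{\mathrm{inv}(w)}.
\]
If $D$ moves $s$ to $t$ and $x\in T_\lambda$, then
\begin{equation}\label{e:sym}
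D\sigma_\lambda=[\lambda_t+1]\,\sigma_{\lambda-\e_s+\e_t},\qquad
f(Dx)=[\lambda_s]\,f(x).
\end{equation}
Indeed, suppose a position has $a_-,b_-$ letters $i,i+1$ before it and
$a_+,b_+$ after it. Changing $i$ to $i+1$ there has coefficient
$q^{b_--a_-}$ in $F_i$, and the reverse change has coefficient
$q^{a_+-b_+}$ in $E_i$. The first change adds $a_+-b_-$ to
$\mathrm{inv}$ and $a_--b_+$ to $\mathrm{coinv}$. Summing over
positions gives \eqref{e:sym}.

\begin{prop}\label{p:Phi}
If $k>n(\ell-1)$, some $\UU$-endomorphism of $T^k$ does not commute
with $F_1^{(\ell)}$.
\end{prop}

\begin{proof}
Put $r=n(\ell-1)+1$. Let $\Sigma$ be the set of weights $\lambda$ of
$T^r$ with $\ell\le\lambda_1\le2\ell-1$ and $\lambda_i\le\ell-1$ for
$i\ge2$. Set
\[
c_\lambda=\prod_{i=1}^n\ \prod_{1\le m\le\lambda_i,\ m\ne\ell}[m]\ne0
\quad(\lambda\in\Sigma),\qquad c_\lambda=0\quad(\lambda\notin\Sigma),
\]
and define $\Phi(x)=c_\lambda f(x)\sigma_\lambda$ for $x\in T_\lambda$.
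By \eqref{e:sym}, $\Phi$ is $\UU$-linear provided that
\[
c_\lambda[\lambda_t+1]=c_{\lambda'}[\lambda'_s+1]
\]
whenever $\lambda$ and $\lambda'=\lambda-\e_s+\e_t$ are weights of
$T^r$. This is clear if both or neither lie in $\Sigma$. By symmetry it
remains to treat $\lambda\in\Sigma$, $\lambda'\notin\Sigma$. Then
either $\lambda_t+1\in\{\ell,2\ell\}$, or $s=1$ and $\lambda_1=\ell$.
In the second case $|\lambda|=r$ forces $\lambda_t=\ell-1$. So
$[\lambda_t+1]=0$ in both cases, as required.

The image of $\Phi$ is spanned by the $\sigma_\lambda$ with
$\lambda\in\Sigma$. By \eqref{e:sym} for generic $q$,
\[
F_1^{(\ell)}\sigma_{(\ell,\ell-1,\dots,\ell-1)}=
\prod_{m=1}^{\ell-1}\frac{[\ell+m]}{[m]}\;
\sigma_{(0,2\ell-1,\ell-1,\dots,\ell-1)},
\]
which is not in that image. So $\Phi$ does not commute with
$F_1^{(\ell)}$. For $k>r$ use $\Phi\otimes1$, noting that
$F_1^{(\ell)}(x\otimes v_n)=F_1^{(\ell)}x\otimes v_n$.
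\end{proof}

\begin{thm}\label{t:SWD}
Let $\Bbbk$ be any field and $n\ge2$. The following are equivalent:
\begin{enumerate}
\item $\End_{\UU_q(\gl_n)}(V^{\otimes k})=\RR_k$.
\item $\End_{\UU_q(\gl_n)}(V(1)^{\otimes k})=\HH_k$.
\item $k\le n(\ell-1)$.
\end{enumerate}
Furthermore, $\UU_q(\gl_n)\to\End_{\RR_k}(V^{\otimes k})$ is surjective
if and only if $k<\ell$.
\end{thm}

\begin{proof}
First let $k<\ell$. The weights of $V^{\otimes k}$ are then distinct
modulo $N$, and the divided powers of order at least $\ell$ act as
zero. So the image of $\UU$ is $\bigoplus_{r\le k}\Sch_r$, and all the
claims follow from Theorem~\ref{t:DPS}. In particular, we may assume
$\ell<\infty$.

Assume (c), and let $\varphi\colon T^a\to T^b$ be a nonzero
$\UU$-linear map of weight $\nu$, with $a,b\le k$. Since
$\nu\in\ell\Z^n$, Proposition~\ref{p:small}(a) gives $\nu=0$. So $a=b$,
and $\varphi$ commutes with $\Sch_a$ by Proposition~\ref{p:small}(b).
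By Theorem~\ref{t:DPS}, $\varphi\in\HH_a$. This proves (a) and (b). If
(c) fails, then (b) fails by Proposition~\ref{p:Phi}, and so does (a),
as $T^k$ is a direct summand of $V^{\otimes k}$.

Finally let $k\ge\ell$. By \eqref{e:sym}, the $\sigma_\lambda$ with
$|\lambda|=\ell$ and $\lambda\ne\ell\e_2$ span a $\UU$-submodule of
$T^\ell$. Since $F_1^{(\ell)}\sigma_{\ell\e_1}=\sigma_{\ell\e_2}$, the
operator $F_1^{(\ell)}$ is not in the image of $\UU$, although it
commutes with $\RR_k$.
\end{proof}

In view of \eqref{e:PTL}, the case $n=2$ reads as follows.

\begin{cor}\label{c:PTL}
Let $\delta=1\pm(q+q^{-1})$. Then
$\PTL_k(\delta)\cong\End_{\UU_q(\gl_2)}(V^{\otimes k})$ if and only if
$[1][2]\cdots[\lceil k/2\rceil]\ne0$. The images of $\UU_q(\gl_2)$ and
$\PTL_k(\delta)$ are mutual centralizers if and only if
$[1][2]\cdots[k]\ne0$.
\end{cor}

\begin{rmk}
(i) For $q=1$ in characteristic $p$, the theorem says that the place
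permutations span the centralizer of the Lie algebra $\gl_n$ on
$V(1)^{\otimes k}$ exactly when $k\le n(p-1)$. This bound also appears
in Fang's work \cite{Fan} on Doty coalgebras and the dominant dimension
of Schur algebras.

(ii) For $n=2$ and $q=e^{\pi i/\ell}$, the operator $\Phi$ is a
multiple of one of the projections on $2\ell-1$ sites found in
\cite{GST,Moo}.
\end{rmk}

\section{The Frobenius action on the centralizer}\label{s:Frob}\noindent
From here through \S\ref{s:all}, unless stated otherwise, $\Bbbk$ has
characteristic zero and $q$ has odd order $\ell\ge3$. Extending
scalars, we take $\Bbbk$ to be algebraically closed.

A \emph{$G_q$-module} is an integrable $\Z^n$-graded module of type
$\mathbf 1$ for Lusztig's divided power form of quantum $\gl_n$. On
such a module $\UU$ acts through the small quantum group $\uu$. Let
$\uu^-$ be the subalgebra of $\uu$ generated by the $F_i$. Write
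$\Delta(\lambda)$ and $L(\lambda)$ for the Weyl and simple modules of
dominant highest weight $\lambda$, and $\det=L(1,\dots,1)$. We use the
following standard facts, as well as their analogues for standard Levi
subgroups; see \cite{Lus90,APW,Don} and \cite[II.H]{Jan}.
\begin{itemize}
\item[(Q1)] The $G_q$-modules on which $\uu$ acts trivially are the
Frobenius twists $W^{[1]}$ of rational $\GL_n$-modules $W$. Twisting
multiplies weights by $\ell$. The flip $W^{[1]}\otimes M\to M\otimes
W^{[1]}$ is $G_q$-linear.
\item[(Q2)] Each isotypic component of the $\uu$-socle of a
$G_q$-module is a $G_q$-submodule.
\item[(Q3)] A vector of weight $\lambda$ killed by all $E_i^{(m)}$,
$m>0$, generates a quotient of $\Delta(\lambda)$. Tensor products of
exterior powers of $V(1)$ and their duals are tilting modules.
\item[(Q4)] For $\rho=(n-1,\dots,1,0)$, the Steinberg module
$\St=L((\ell-1)\rho)$ is simple over $\uu$, free of rank one over
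$\uu^-$, and self-dual up to a character.
\end{itemize}

Call $\nu\in\Z^n$ \emph{admissible} if it is dominant and its entries
are all congruent modulo $\ell$. By (Q1) and (Q2), the
$\UU_q(\fraksl_n)$-invariants of a $G_q$-module form a submodule of the
shape $\bigoplus_{c=0}^{\ell-1}\det^c\otimes W_c^{[1]}$. This is a
direct sum of modules $L(\nu)$ with $\nu$ admissible, and the term
$c=0$ is the space of $\UU$-invariants. In particular this applies to
\[
\Hom_{\UU_q(\fraksl_n)}(T^a,T^b)\subseteq T^b\otimes(T^a)^*,
\]
and it makes $\End_\UU(V^{\otimes k})$ a $\GL_n$-module.

For admissible $\nu$, define the dominant weight
\begin{equation}\label{e:hat}
\hat\nu=\nu+(\ell-1)\sum_{\nu_i>\nu_j}(\e_i-\e_j).
\end{equation}
For $\lambda\in\Z^n$, put $|\lambda|_\pm=\sum_i\max(\pm\lambda_i,0)$.
The next result is a quantum analogue of the trace of Frobenius on a
partial flag variety. The use of $\St\otimes\St$ is borrowed from the
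theory of Frobenius splitting \cite[Ch.~2]{BK}.

\begin{prop}\label{p:exist}
If $\nu$ is admissible, then $L(\nu)$ embeds in $\Delta(\hat\nu)$. If
in addition $|\nu|=b-a$ and $|\hat\nu|_+\le b$, then $L(\nu)$ embeds in
$T^b\otimes(T^a)^*$.
\end{prop}

\begin{proof}
Let $I=\{i\mid\nu_i=\nu_{i+1}\}$, with corresponding longest Weyl group
element $w_I$ and subalgebra $\uu_I^-$. Put
$Z=\uu^-/\sum_{i\in I}\uu^-F_i$. Under the Levi subgroup attached to
$I$, the highest weight vector $v_+$ of $\St$ generates the Steinberg
module $\St_I$ of that subgroup. Let $x$ be its lowest weight vector,
of weight $(\ell-1)w_I\rho$. Since $\uu^-$ is free over $\uu^-_I$ and
$\St\cong\uu^-\otimes_{\uu_I^-}\St_I$, we have $\uu^-x\cong Z$. By
(Q4), the vectors in $Z$ killed by all $F_i$ form a line, namely the
lowest weight line of $\St$. As
\[
(\ell-1)(\rho+w_I\rho)=\hat\nu-\nu+(\ell-1)(n-1)(1,\dots,1),
\]
the weight of this line is that of $x$ minus $\hat\nu-\nu$.

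By self-duality, $\St_I\otimes\St_I$ contains a vector $y$ spanning a
one-dimensional module for the Levi subgroup, whose component in
$\St_I\otimes v_+$ is $x\otimes v_+$. In $\St\otimes\St$ it is killed
by all $E_i^{(m)}$. Tensor it with a highest weight vector of the
simple module $L'=L(\nu)\otimes\det^{-(\ell-1)(n-1)}$. By (Q3) we get a
map $\Delta(\hat\nu)\to\St\otimes\St\otimes L'$. Projecting the last
two factors onto their highest weight lines gives a $\uu^-$-linear map
taking the generator $w$ of $\Delta(\hat\nu)$ to $x$. Since $F_iw=0$
for $i\in I$, it follows that $\uu^-w\cong Z$.

Let $v$ span the line in $\uu^-w$ killed by all $F_i$; it has weight
$\nu$. The first identity in \eqref{e:comm} holds on every
$G_q$-module. It shows that $\uu^-w$ is stable under the $E_i^{(m)}$,
and that
\[
F_jE_i^{(m)}v=-\delta_{ij}[\nu_i-\nu_{i+1}+m-1]E_i^{(m-1)}v .
\]
For $m=1$ the right side is zero because $\nu$ is admissible. So $E_iv$
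is a multiple of $v$, hence is zero. Inductively $E_i^{(m)}v=0$ for all
$m>0$. Thus $v$ is a $\UU_q(\fraksl_n)$-invariant highest weight
vector, and it generates $L(\nu)$.

Put $b_0=|\hat\nu|_+$ and $a_0=|\hat\nu|_-$. Take the exterior powers
of $V(1)$ given by the columns of the positive part of $\hat\nu$, and
the duals of those given by the columns of its negative part. Their
tensor product is a tilting module of highest weight $\hat\nu$, so it
contains $\Delta(\hat\nu)$. It embeds in $T^{b_0}\otimes(T^{a_0})^*$.
As $b-b_0=a-a_0\ge0$, the latter embeds in $T^b\otimes(T^a)^*$ by
$\varphi\mapsto\varphi\otimes1$.
\end{proof}

The next two sections show that $L(\nu)$ cannot appear any earlier.

\section{A vanishing theorem on matrix space}\label{s:van}\noindent
No quantum groups occur in this section. Fix $1\le j<n$, and set
\[
d=j(n-j),\qquad L=\GL_j\times\GL_{n-j},\qquad
\Psi=\{\e_i-\e_{i'}\mid i\le j<i'\}.
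\]
Let $X=\Hom(\Bbbk^j,\Bbbk^{n-j})$ and $X^\circ=X\setminus\{0\}$. The
coordinate ring of $X$ is $R=\Bbbk[z_\beta\mid\beta\in\Psi]$, where
$z_\beta$ has weight $\beta$. We give $z_\beta$ degree $2$. An
\emph{equivariant module} is a finitely generated graded $R$-module
with a compatible rational action of $L$. We regard it as a coherent
sheaf on $X$, equivariant for $\tilde L=L\times\mathbb G_m$, where
$\mathbb G_m$ records the degree.

For $1\le r\le\min(j,n-j)$, let
\[
\Psi_r=\{\e_{j-r+i}-\e_{j+i}\mid 1\le i\le r\}
\]
be the set of roots of height $r$ in $\Psi$. They are pairwise
orthogonal; let $h_r$ be their sum. Let $\xi_r\in X$ be the matrix of
rank $r$ at which $z_\beta$ is $1$ for $\beta\in\Psi_r$ and $0$
otherwise. The \emph{$r$-degree} of an element of degree $t$ and weight
$\kappa$ is $t-\bil{\kappa}{h_r}$. This is its weight under a
one-parameter subgroup of $\tilde L$ fixing $\xi_r$. Among the
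$z_\beta$ there are $r^2$ of $r$-degree $0$ and $r(n-2r)$ of $r$-degree
$1$; the rest have $r$-degree $2$.

Call a graded module $P$ \emph{positive} if, for each $r$ and each
fixed $g<0$, the elements of $r$-degree $g$ and degree at most $t$ span
a space of dimension $O(t^{r^2-1})$ as $t\to\infty$. Subquotients of
positive modules are positive.

\begin{prop}\label{p:van}
Let $P$ be a positive equivariant module, and let $W$ be the simple
$L$-module of highest weight $\mu$, where $\mu_j>\mu_{j+1}$. If $W$
occurs in the degree $t$ part of $H^p(X^\circ,P)$, then $p+t>0$.
\end{prop}

\begin{proof}
We first show that all $r$-degrees in the fibre $P(\xi_r)$ are
nonnegative. The part $R_0$ of $R$ of $r$-degree zero is the coordinate
ring of $r\times r$ matrices. The part of $P$ of a given $r$-degree
$g<0$ is a finitely generated $R_0$-module. By positivity its support
is a proper closed subset. This subset is stable under
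$\GL_r\times\GL_r$, so it contains no invertible matrix. The claim
follows.

Regard $W$ as an $\tilde L$-module in degree $t$. By Serre duality on
$\mathbb P(X)$, the dual $W^*$ occurs in
$\Ext^{d-1-p}_{X^\circ}(P,\omega_{X^\circ})$. Stratify $X^\circ$ by the
orbits $O_r=\tilde L\xi_r$, of dimension $r(n-r)$. Then, for some $r$,
$W^*$ occurs in the corresponding Ext group with supports in $O_r$. Let
$X_r$ be the open set of matrices of rank at least $r$, and $J$ the
ideal sheaf of $O_r$ in $X_r$. The group with supports is
\[
\varinjlim_m\ \Ext^{d-1-p}_{X_r}(P/J^mP,\omega_{X_r}).
\]
Each $P_m=J^mP/J^{m+1}P$ is an equivariant sheaf on the orbit $O_r$,
hence a vector bundle. By duality for the smooth closed subvariety
$O_r\subseteq X_r$, we conclude that for some $m$ the module $W^*$
occurs in
\[
H^i(O_r,P_m^\vee\otimes\omega_{O_r}),\qquad i=r(n-r)-1-p .
\]

Since $\tilde L$ is linearly reductive, Frobenius reciprocity
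\cite[I.4.5, I.5.12]{Jan} identifies the multiplicity space with the
$i$th cohomology of the stabilizer of $\xi_r$, with coefficients in
$W\otimes P_m(\xi_r)^*\otimes\omega_{O_r}(\xi_r)$. Let $\mathfrak v$ be
the Lie algebra of the unipotent radical of the stabilizer. As the
characteristic is zero, this cohomology is a subquotient of the part of
\[
\textstyle\bigwedge^i\mathfrak v^*\otimes W\otimes
P_m(\xi_r)^*\otimes\omega_{O_r}(\xi_r)
\]
of $r$-degree zero. We bound the $r$-degrees of the four factors.

Write $\Bbbk^j=C_1\oplus\ker\xi_r$ and
$\Bbbk^{n-j}=\operatorname{im}\xi_r\oplus C_2$, with $C_1,C_2$
coordinate subspaces. Then $\mathfrak
v=\Hom(C_1,\ker\xi_r)\oplus\Hom(C_2,\operatorname{im}\xi_r)$, on which
$h_r$ acts by $-1$. So $\bigwedge^i\mathfrak v^*$ has $r$-degree $-i$.
Every weight $\kappa$ of $W$ has $\bil{\kappa}{h_r}\ge
r(\mu_j-\mu_{j+1})\ge r$, so $W$ has $r$-degrees at most $t-r$. The
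conormal space of $O_r$ at $\xi_r$ is spanned by the $dz_\beta$ of
$r$-degree $2$, and $P_m(\xi_r)$ is a quotient of its $m$th symmetric
power tensored with $P(\xi_r)$. So $P_m(\xi_r)^*$ has $r$-degrees at
most $0$. The other $dz_\beta$ form a basis of the cotangent space of
$O_r$, so $\omega_{O_r}(\xi_r)$ has $r$-degree $r(n-2r)$.

Hence $0\le -i+t-r+r(n-2r)$. This says that $p+t\ge r^2+r-1\ge1$.
\end{proof}

\section{Cohomology of truncated quantum matrices}\label{s:coh}\noindent
We keep the notation of \S\ref{s:van}, and let $L_q$ be the Levi
subgroup of $G_q$ corresponding to $L$. Fix a module
\[
M=T^b\otimes(T^a)^*\otimes{\det}^c\qquad(c\in\Z).
\]
The \emph{level} of a weight is $\lev\kappa=\kappa_1+\cdots+\kappa_j$,
and $\lev M$ is the largest level of a weight of $M$.

\subsection{Quantum matrices}
The permutation with inversion set $\Psi$ has a reduced expression
\[
(s_j)(s_{j-1}s_{j+1})(s_{j-2}s_js_{j+2})\cdots
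\]
which lists $\Psi$ in order of increasing height. Let $x_\beta\in\UU$,
of weight $-\beta$, be the corresponding root vectors. They are defined
by Lusztig's braid symmetries $\vartheta_w$, in the convention for
which $\vartheta_{s_j}(F_{j\pm1})$ is proportional to
$F_{j\pm1}F_j-q^{-1}F_jF_{j\pm1}$. The $x_\beta$ lie in the subalgebra
generated by the $F_i$. They generate a copy $\cS$ of the algebra of
quantum $j\times(n-j)$ matrices. We recall its properties from
\cite{DP}, \cite[Ch.~2]{BNPP}, \cite[Ch.~7]{PW} and
\cite[Chs.~5, 37]{Lus93}.
\begin{itemize}
\item[(S1)] The ordered monomials in the $x_\beta$ form a basis of
$\cS$. Two generators $x_\beta,x_\gamma$ commute up to a power of $q$,
apart from a possible correction term proportional to
$x_{\beta'}x_{\gamma'}$. In that term $\beta'+\gamma'=\beta+\gamma$,
and the heights of $\beta',\gamma'$ lie strictly between those of
$\beta,\gamma$.
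\item[(S2)] Under the adjoint action, $\cS$ is an algebra in the
category of $L_q$-modules, and the action map $\cS\otimes M\to M$ is
$L_q$-linear. The $x_\beta^\ell$ are central and span a submodule
isomorphic to $X^{[1]}$.
\item[(S3)] Each $\vartheta_w$ also acts invertibly on $M$, takes
weight $\kappa$ to $w\kappa$, and satisfies
$\vartheta_w(uv)=\vartheta_w(u)\vartheta_w(v)$ for $u\in\UU$, $v\in M$.
\end{itemize}
By (S3), each $x_\beta^\ell$ kills $M$. So $M$ is a module for
$\cA=\cS/(x_\beta^\ell\mid\beta\in\Psi)$. We study
\[
H=\Ext^*_\cA(\Bbbk,M).
\]
To match the Frobenius twist, the $r$-degree of a class of degree $t$
and weight $\kappa$ in $H$ is taken to be $t-\bil{\kappa}{h_r}/\ell$.

\begin{lem}\label{l:pos}
$H$ satisfies the growth condition defining positivity. Also,
$\Ext^*_\cS(\Bbbk,M)$ is finite dimensional, with levels at most $\lev
M+d$.
\end{lem}

\begin{proof}
Fix $r$. We degenerate $\cS$ and $\cA$ as in \cite{GK}, using a
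filtration adapted to $r$: give $x_\beta$ filtration degree
$(\operatorname{ht}\beta-r)^2$. By (S1) and strict convexity, $\gr\cS$
is a skew polynomial ring, and $\gr\cA$ is its quotient by the
$x_\beta^\ell$. Each weight space of the reduced bar complex is finite
dimensional, so passing to the associated graded objects can only
increase the dimension of Ext in a given degree and weight. The Ext
algebra of $\gr\cS$ is a skew exterior algebra on $d$ generators of
level $1$. Filtering $M$ by level, we obtain the second claim.

For the first claim, place $M$ in filtration degree zero. On $\gr M$
the $x_\beta$ with $\beta\in\Psi_r$ act as they do on $M$, and the
others act as zero. By the choice of reduced expression, there is a
single $w$ such that the former are the $\vartheta_w(F_i)$ for
$i=j-r+1,j-r+3,\dots,j+r-1$. For the corresponding $r$ commuting copies
of quantum $\fraksl_2$, $M$ is a direct sum of outer tensor products of
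tensor powers of the natural module. Decompose each such tensor power
into graded Jordan blocks for $F_i$. By Lemma~\ref{l:exact}, the
generator of a block of length $s<\ell$ has $\fraksl_2$-weight less
than $s$. So, by (S3), $\gr M$ is a direct sum of cyclic modules
$\gr\cA/(x_\beta^{s_\beta})$, each generated in some weight $\kappa$,
where
\[
s_\beta=1\ \text{ if }\beta\notin\Psi_r,\qquad
\bil{\kappa}{\beta}\le s_\beta-1\ \text{ if }\beta\in\Psi_r
\text{ and }s_\beta<\ell .
\]

The algebra $\gr\cA$ is a cocycle twist of the $\Z^\Psi$-graded algebra
$\bigotimes_\beta\Bbbk[x_\beta]/(x_\beta^\ell)$, and these cyclic
modules are $\Z^\Psi$-graded. So their cohomology is given by the
K\"unneth formula, with weights shifted by $\kappa$. A factor with
$s_\beta=\ell$ contributes a single class. A factor with
$s=s_\beta<\ell$ contributes, for each $m\ge0$, one class of degree
$2m$ and weight $(m\ell-s+1)\beta$, and one of degree $2m+1$ and weight
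$(m\ell+1)\beta$.

Consider $\ell$ times the $r$-degree. For $\beta\notin\Psi_r$ the two
classes contribute
\[
m\ell(2-\bil{\beta}{h_r})\quad\text{and}\quad
m\ell(2-\bil{\beta}{h_r})+\ell-\bil{\beta}{h_r}.
\]
For $\beta\in\Psi_r$ with $s<\ell$, after including the term
$-\bil{\kappa}{\beta}$ from the shift, they contribute at least $s-1$
and $\ell-1-s$. All these numbers are nonnegative. So a negative
$r$-degree can occur only if $s_\beta=\ell$ for some $\beta\in\Psi_r$.
Fixing the $r$-degree bounds the index $m$ of every root with
$\bil{\beta}{h_r}<2$. Of the remaining $r^2$ factors, at least one is
one-dimensional. This gives the bound $O(t^{r^2-1})$.
\end{proof}

\subsection{The action of $R$}
We now let $L_q$ act on $R$ through the Frobenius twist, so that
$z_\beta$ has level $\ell$. Let $\m$ be the ideal generated by the
$z_\beta$. The following is the construction of cohomology operators in
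\cite{AB}, carried out equivariantly.

\begin{lem}\label{l:C}
There is an $L_q$-equivariant differential graded $R$-module $C$, free
as a graded $R$-module, such that
\[
H^*(C)\cong H,\qquad H^*(C/\m C)\cong\Ext^*_\cS(\Bbbk,M).
\]
The resulting $R$-module $H$ is finitely generated.
\end{lem}

\begin{proof}
Let $\Lambda$ be the exterior algebra on a copy of $X^{[1]}$ in
homological degree one, with basis $y_\beta$ corresponding to the
$x_\beta^\ell$; rescale the $x_\beta$ so that this basis is dual to the
$z_\beta$. Let $\cK=\cS\otimes\Lambda$ be the Koszul complex, with
$\partial y_\beta=x_\beta^\ell$. By (Q1) and (S2) it is a differential
graded algebra in $L_q$-modules. By (S1), $\cS$ is free over
$\Bbbk[x_\beta^\ell]$, so $\cK\to\cA$ is a quasi-isomorphism.

Let $Q=\cK\otimes Q_0$ be the reduced bar resolution of $\Bbbk$ over
$\cK$, and let $B=\Hom_\cS(Q,M)$, taken as the direct sum of its weight
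spaces. This is a complex of $L_q$-modules computing
$\Ext_\cS^*(\Bbbk,M)$. The $y_\beta$ act on $B$, and they anticommute
with the differential because $x_\beta^\ell M=0$. Their common kernel
$B'=\Hom_\cK(Q,M)$ computes $H$. Put
\[
C=R\otimes B,\qquad \partial_C=1\otimes\partial_B+
\textstyle\sum_\beta z_\beta\otimes y_\beta .
\]
Since $\sum z_\beta\otimes y_\beta$ is an invariant tensor,
$\partial_C$ is $L_q$-linear, and $C/\m C=B$.

Filter $B'\subseteq C$ by the homological degree in $Q_0$. This
filtration is finite in each degree. The associated graded of $C$ is
the tensor product of $\Hom(Q_0,M)$ with the Koszul resolution
$R\otimes\Lambda^*$ of $\Bbbk$, and that of $B'$ is $\Hom(Q_0,M)$. So
the inclusion is a quasi-isomorphism.

Number the variables, and put $C_i=C/(z_1,\dots,z_i)C$. The long exact
sequence embeds $H^*(C_{i-1})/z_iH^*(C_{i-1})$ in $H^*(C_i)$. By
Lemma~\ref{l:pos}, $H^*(C_d)$ is finite dimensional. Descending
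induction and the graded Nakayama lemma show that $H=H^*(C_0)$ is
finitely generated.
\end{proof}

\begin{prop}\label{p:depth}
Suppose that $L(\ell\mu)$ embeds in $M$, where $\mu$ is dominant and
$\mu_j>\mu_{j+1}$. Then
\[
\lev(\ell\mu)+(\ell-1)\,j(n-j)\le\lev M .
\]
\end{prop}

\begin{proof}
Under $L_q$, the highest weight vector of $L(\ell\mu)$ generates
$Y=W^{[1]}$, with $W$ as in Proposition~\ref{p:van}. All $F_i$ kill
$Y$, so $Y\subseteq\Hom_\cA(\Bbbk,M)=H^0$. We follow $Y$ through a
local cohomology spectral sequence of the kind introduced in
\cite{Gre}.

Choose $\tilde L$-equivariant minimal free resolutions of the $R/\m^m$,
and equivariant maps between them lifting the quotient maps. The direct
limit of their $R$-duals is an equivariant complex
$\Gamma=(R=\Gamma^0\to\cdots\to\Gamma^d)$ of flat modules. For any
$R$-module $P$, the complex $\Gamma\otimes_RP$ computes $H^*_\m(P)$,
and $\Gamma^{\ge1}[1]\otimes_RP$ computes $H^*(X^\circ,P)$. In
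particular, these groups are $L_q$-modules when $P$ is
$L_q$-equivariant.

We claim that
\begin{equation}\label{e:noY}
\text{$Y$ is not a composition factor of $H^p(X^\circ,H)$ in degree
$-p$, for any $p$.}
\end{equation}
The small quantum group of $L_q$ acts $R$-linearly on $H$. By (Q2), its
socle series refines to a finite filtration of $H$ by $L_q$-stable
graded $R$-submodules, with each layer $P$ semisimple and isotypic over
the small quantum group. If the type of $P$ is nontrivial, then
$H^p(X^\circ,P)$ has the same type and does not involve $Y$. Otherwise
$P$ is the twist of an equivariant module, which is positive by
Lemma~\ref{l:pos}, and Proposition~\ref{p:van} applies. This proves
\eqref{e:noY}.

Filtering by the degree in $\Gamma$ gives a spectral sequence of
$L_q$-modules, with finitely many columns,
\[
E_2^{p,t}=H^p_\m(H)_t\ \Longrightarrow\ H^{p+t}(\Gamma\otimes_RC),
\]
where the subscript denotes the degree. By \eqref{e:noY}, $Y$ lies in
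the kernel of $H\to H^0(X^\circ,H)$, that is, in $E_2^{0,0}$. No
differential enters this position. The one leaving it on page $m\ge2$
lands in a subquotient of $H^m_\m(H)_{1-m}=H^{m-1}(X^\circ,H)_{1-m}$,
so it kills $Y$, again by \eqref{e:noY}. Hence $\ell\mu$ is a weight of
$H^*(\Gamma\otimes_RC)$.

The only cohomology of $\Gamma$ is $H^d_\m(R)$, and $C$ is free over
$R$. So up to a shift $\Gamma\otimes_RC$ is quasi-isomorphic to
$H^d_\m(R)\otimes_RC$. Filter $H^d_\m(R)$ by the annihilators of the
powers of $\m$. It follows that every weight of $H^*(\Gamma\otimes_RC)$
is a weight of
\[
H^d_\m(R)\otimes\Ext^*_\cS(\Bbbk,M).
\]
The first factor is spanned by the monomials in which every $z_\beta$
has a negative exponent, so its levels are at most $-\ell d$. By
Lemma~\ref{l:pos}, $\lev(\ell\mu)\le-\ell d+\lev M+d$.
\end{proof}

\section{The centralizer in all degrees}\label{s:all}\noindent
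We can now say which constituents occur. Recall the weight $\hat\nu$
defined in \eqref{e:hat}.

\begin{thm}\label{t:all}
Let $\Bbbk$ have characteristic zero, let $q$ have odd order
$\ell\ge3$, and let $n\ge2$.
\begin{enumerate}
\item $L(\nu)$ occurs in $\Hom_{\UU_q(\fraksl_n)}(T^a,T^b)$ if and only
if $\nu$ is admissible, $|\nu|=b-a$, and $|\hat\nu|_+\le b$.
\item $L(\nu)$ occurs in $\End_{\UU_q(\fraksl_n)}(V^{\otimes k})$ if
and only if $\nu$ is admissible and
\[
\max\bigl(|\hat\nu|_+,\,|\hat\nu|_-\bigr)\le k .
\]
\item The simple $\GL_n$-module of highest weight $\mu$ occurs in
$\End_{\UU_q(\gl_n)}(V^{\otimes k})$ if and only if $\nu=\ell\mu$
satisfies the inequality in \textup{(b)}.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The conditions are sufficient by Proposition~\ref{p:exist}. Suppose
that $L(\nu)$ occurs. Then $\nu$ is admissible and
$|\hat\nu|=|\nu|=b-a$. Let $j$ be the number of positive entries of
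$\hat\nu$. If $j=0$ or $j=n$, then $|\hat\nu|_+$ is $0$ or $b-a$, and
we are done. Otherwise $\hat\nu_j>\hat\nu_{j+1}$, so $\nu_j>\nu_{j+1}$.
Apply Proposition~\ref{p:depth} with $c=-\nu_n$. The twist by $\det^c$
changes both levels by $jc$, and $T^b\otimes(T^a)^*$ has level $b$.
Therefore
\[
|\hat\nu|_+=\nu_1+\cdots+\nu_j+(\ell-1)j(n-j)\le b .
\]

(b) The centralizer is a direct sum of copies of the spaces in (a), and
every pair $0\le a,b\le k$ appears. When $|\nu|=b-a$, the conditions
$|\hat\nu|_+\le b$ and $|\hat\nu|_-\le a$ are equivalent. This gives
necessity, and for sufficiency we take $b=|\hat\nu|_+$,
$a=|\hat\nu|_-$.

(c) The $\UU_q(\gl_n)$-centralizer is the sum of the constituents in
(b) with $\nu\in\ell\Z^n$.
\end{proof}

As an application we find the exact range for $\fraksl_n$. When $n=2$,
the generic centralizer in question is the Motzkin algebra.

\begin{cor}\label{c:sl}
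Let $\Bbbk$ have characteristic zero and let $q\ne\pm1$ be a root of
unity. Then $\End_{\UU_q(\fraksl_n)}(V^{\otimes k})$ has the same
dimension as for generic $q$ if and only if
\[
k\le\begin{cases}
n(\ell-1)-\lfloor\ell/n\rfloor&\text{if $q$ has odd order,}\\
n(\ell-1)&\text{if $q$ has even order.}
\end{cases}
\]
\end{cor}

\begin{proof}
The elements commuting with all divided powers form the endomorphism
algebra of a tilting module for Lusztig's form of quantum $\fraksl_n$,
which has the generic dimension. We must decide when this subalgebra is
the whole centralizer.

If the order is even, then $N=2\ell$. For $k\le n(\ell-1)$,
Proposition~\ref{p:small}(a) forces every weight of the centralizer to
have equal entries, and part (b) of that proposition gives equality.
For larger $k$, use Proposition~\ref{p:Phi}.

If the order is odd, equality fails exactly when some $L(\nu)$ occurs
with $\nu_j>\nu_{j+1}$ for some $j$. Put $d=j(n-j)$. By
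Theorem~\ref{t:all}(b), such an occurrence requires
\[
k\ge j\nu_j+(\ell-1)d,\qquad k\ge-(n-j)\nu_{j+1}+(\ell-1)d .
\]
Multiply these by $n-j$ and $j$ respectively, and add. As
$\nu_j-\nu_{j+1}\ge\ell$ and $d\ge n-1$, we get $k\ge
n(\ell-1)+1-\ell/n$. Conversely, let $c=\lfloor\ell/n\rfloor$ and
$\nu=(\ell-c,-c,\dots,-c)$. Then $|\hat\nu|_+=n(\ell-1)+1-c$, and
$|\hat\nu|_-=(n-1)(\ell-1+c)$ is no larger.
\end{proof}

\begin{rmk}
(i) In Theorem~\ref{t:all}(c), the natural, dual natural and adjoint
modules all appear for the first time at $k=n(\ell-1)+1$, in agreement
with Theorem~\ref{t:SWD}. The $j$th exterior power of the natural
module first appears at $k=j\ell+j(n-j)(\ell-1)$.

(ii) The theorem needs characteristic zero. In characteristic $p$, take
$n=3$ and $\nu=(p\ell-1,2\ell-1,\ell-1)$. By \eqref{e:sym} and the
$q$-Lucas theorem, $\sigma_\nu$ is killed by all $F_i$ and all
$E_i^{(m)}$. So $L(\nu)$ is a composition factor of
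$\Hom_{\UU_q(\fraksl_3)}(T^0,T^b)$ for $b=|\nu|$. But $\hat\nu_3<0$, so
$|\hat\nu|_+>b$. Tensoring $\sigma_\nu$ with the determinant vector in
$T^3$ gives a counterexample to (c) in the same way.
\end{rmk}

\appendix
\section{The dimension of $\End_{\UU_q(\gl_2)}(V^{\otimes k})$}
\label{a:dim}\noindent
Here $\Bbbk$ is again an arbitrary field, $n=2$, and $\ell<\infty$. We
record the dimension of the centralizer in \eqref{e:DG} in all degrees.
The method is the usual rank one decomposition, which is applied to a
single tensor power of $V(1)$ in \cite{FY,GST}.

Let $\chi_t=x^t+x^{t-2}+\cdots+x^{-t}$ and $\chi_{-1}=0$. Write
$\chi_1^s=\sum_{t\ge0} c(s,t)\chi_t$, so that $c(s,t)$ counts the
Temperley--Lieb paths of length $s$ with sum $t$. For $0\ne d\in\ell\Z$
put
\[
h(s,d)=\sum_{i\ge1}i\,\bigl(c(s,|d|+2i\ell-2)-c(s,|d|+2i\ell)\bigr),
\]
and put $h(s,0)=c(s,0)+h(s,2\ell)$.

\begin{thm}
For all $k$,
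\[
\dim\End_{\UU_q(\gl_2)}(V^{\otimes k})=
\sum_{a\equiv b\ (\mathrm{mod}\ N)}\binom ka\binom kb
\sum_{d\equiv b-a\ (\mathrm{mod}\ 2N)}h(a+b,d).
\]
\end{thm}

\begin{proof}
We work in the category of finite-dimensional $\Z$-graded spaces with
operators $E,F$ of degrees $2,-2$, such that $E^\ell=F^\ell=0$ and
$EF-FE=[t]$ in degree $t$. For $d\in N\Z$, let $\Bbbk_d$ be the trivial
module placed in degree $d$. Since $V(1)$ is self-dual, the
$\UU$-linear maps $T^a\to T^b$ of weight $\nu\in N\Z^2$, $|\nu|=b-a$,
form a space isomorphic to $\Hom(\Bbbk_d,T^{a+b})$, where
$d=\nu_1-\nu_2$. Such $\nu$ exist when $a\equiv b\pmod N$, and then $d$
runs over the class of $b-a$ modulo $2N$. So we must show that
$\dim\Hom(\Bbbk_d,T^s)=h(s,d)$.

The simple objects are determined by their highest weights. They are
the modules $L(t)$ of character $\chi_t$, for $0\le t<\ell$, and their
shifts by multiples of $\ell$, with $F$ adjusted by a sign if
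necessary. The object $\St=L(\ell-1)$ is projective. Indeed, given a
surjection onto it, lift the lowest weight vector and apply
$E^{\ell-1}$; the result generates a submodule of dimension at most
$\ell$ mapping onto $\St$. By transposition, $\St$ is also injective.
For $t\le\ell-2$ the Clebsch--Gordan rule $L(t)\otimes V(1)\cong
L(t+1)\oplus L(t-1)$ holds. Hence $T^s$ is a direct sum of objects
$L(t)$ with $t\le\ell-2$ and objects $\St\otimes T^m$.

Let $h_d$ be the linear form on the span of the $\chi_t$ given by the
formula for $h(s,d)$, with $c(s,t)$ replaced by the coefficient of
$\chi_t$. It suffices to check that $h_d$ computes
$\dim\Hom(\Bbbk_d,-)$ on these summands. On $L(t)$ with $t\le\ell-2$,
both numbers are $1$ if $d=t=0$ and are $0$ otherwise.

Next, $\dim\Hom(\Bbbk_d,\St\otimes T^m)$ is the composition
multiplicity of $\St$ in $\Bbbk_d\otimes T^m$. For $t=t_0+\ell t_1$
with $0\le t_0<\ell$ we have
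\[
\chi_t(x)=\chi_{t_0}(x)\chi_{t_1}(x^\ell)+
\chi_{\ell-2-t_0}(x)\chi_{t_1-1}(x^\ell).
\]
So a term $\chi_t$ in the character of $T^m$ contributes $1$ if
$t=|d|+\ell-1+2i\ell$ for some $i\ge0$, and $0$ otherwise. This number
equals $h_d(\chi_{\ell-1}\chi_t)$. To see it, expand
$\chi_{\ell-1}\chi_t=\chi_{|t-\ell+1|}+\cdots+\chi_{t+\ell-1}$, with
indices increasing by two. For $d\ne0$ the contributions cancel in
adjacent pairs, except when $t=|d|+\ell-1+2i\ell$, in which case the
two ends give $(i+1)-i=1$. For $d=0$, the coefficient of $\chi_0$
supplies the one additional value $t=\ell-1$.
\end{proof}

For example, if $q$ has order $3$ then \eqref{e:DG} holds for $k\le4$.
For $k=5$ the centralizer has dimension $1161$, while $\PTL_5(\delta)$
has dimension $1118$.

\begin{thebibliography}{BNPP}

\bibitem[APW]{APW} H.~H. Andersen, P. Polo, and K. Wen,
\emph{Injective modules for quantum algebras}, Amer. J. Math.
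\textbf{114} (1992), 571--604.

\bibitem[AB]{AB} L.~L. Avramov and R.-O. Buchweitz, \emph{Homological
algebra modulo a regular sequence with special attention to codimension
two}, J. Algebra \textbf{230} (2000), 24--67.

\bibitem[BNPP]{BNPP} C.~P. Bendel, D.~K. Nakano, B.~J. Parshall, and
C. Pillen, \emph{Cohomology for quantum groups via the geometry of the
nullcone}, Mem. Amer. Math. Soc. \textbf{229} (2014), no.~1077.

\bibitem[BH]{BH} G. Benkart and T. Halverson, \emph{Motzkin algebras},
European J. Combin. \textbf{36} (2014), 473--502.

\bibitem[BDM]{BDM} C. Blanchet, M. De Renzi, and J. Murakami,
\emph{Diagrammatic construction of representations of small quantum
$\fraksl_2$}, arXiv:1910.12427.

\bibitem[BK]{BK} M. Brion and S. Kumar, \emph{Frobenius splitting
methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{Quantum groups},
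Lecture Notes in Math. \textbf{1565}, Springer, 1993, 31--140.

\bibitem[Don]{Don} S. Donkin, \emph{The $q$-Schur algebra}, Cambridge
Univ. Press, 1998.

\bibitem[DG]{DG} S. Doty and A. Giaquinto, \emph{The partial
Temperley--Lieb algebra and its representations}, J. Comb. Algebra
\textbf{7} (2023), 401--439. Numbering follows arXiv:2208.04296.

\bibitem[DPS]{DPS} J. Du, B. Parshall, and L. Scott, \emph{Quantum Weyl
reciprocity and tilting modules}, Comm. Math. Phys. \textbf{195}
(1998), 321--352.

\bibitem[Fan]{Fan} M. Fang, \emph{Permanents, Doty coalgebras and
dominant dimension of Schur algebras}, Adv. Math. \textbf{264} (2014),
155--182.

\bibitem[FY]{FY} Q. Fu and Q. Yang, \emph{On the structure of
$\End_{u_k(2)}(\Omega_k^{\otimes r})$}, arXiv:1108.2744.

\bibitem[GST]{GST} A.~M. Gainutdinov, H. Saleur, and I.~Yu. Tipunin,
\emph{Lattice W-algebras and logarithmic CFTs}, arXiv:1212.1378.

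\bibitem[GK]{GK} V. Ginzburg and S. Kumar, \emph{Cohomology of quantum
groups at roots of unity}, Duke Math. J. \textbf{69} (1993), 179--198.

\bibitem[Gre]{Gre} J.~P.~C. Greenlees, \emph{Commutative algebra in
group cohomology}, J. Pure Appl. Algebra \textbf{98} (1995), 151--162.

\bibitem[HR]{HR} T. Halverson and A. Ram, \emph{$q$-rook monoid
algebras, Hecke algebras, and Schur--Weyl duality}, arXiv:math/0401330.

\bibitem[Jan]{Jan} J.~C. Jantzen, \emph{Representations of algebraic
groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Jim]{Jim} M. Jimbo, \emph{A $q$-analogue of $U(\gl(N+1))$,
Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys.
\textbf{11} (1986), 247--252.

\bibitem[Lus90]{Lus90} G. Lusztig, \emph{Quantum groups at roots of
$1$}, Geom. Dedicata \textbf{35} (1990), 89--113.

\bibitem[Lus93]{Lus93} G. Lusztig, \emph{Introduction to quantum
groups}, Birkh\"auser, 1993.

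\bibitem[MS]{MS} V. Mnukhin and J. Siemons, \emph{On modular homology
in the Boolean algebra}, J. Algebra \textbf{179} (1996), 191--199.

\bibitem[Moo]{Moo} S. Moore, \emph{Non-semisimple planar algebras from
the representation theory of $\bar U_q(\fraksl_2)$}, arXiv:1703.00271.

\bibitem[PW]{PW} B. Parshall and J.-P. Wang, \emph{Quantum linear
groups}, Mem. Amer. Math. Soc. \textbf{89} (1991), no.~439.

\bibitem[PS]{PS} V. Pasquier and H. Saleur, \emph{Common structures
between finite systems and conformal field theories through quantum
groups}, Nuclear Phys. B \textbf{330} (1990), 523--556.

\end{thebibliography}
\end{document}
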